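\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{const}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PrL}{\mathrm{Pr}^{L}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
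\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}

\title{Filtrations and split descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moulinos' theorem that filtered spectra and quasi-coherent sheaves on the spectral stack $\AAA^1/\GG_m$ form equivalent symmetric monoidal $\infty$-categories. We descend along a single filtered algebra, the Laurent polynomials with their $x$-adic filtration. Its unit is split, and the weight zero part of its Amitsur complex is the cosimplicial ring that defines $\AAA^1/\GG_m$.
\end{abstract}

\section{Introduction}

Simpson \cite{Simpson} observed that the Rees construction turns a filtered vector space into a sheaf on $\AAA^1/\GG_m$. Moulinos \cite[Theorem 1.1]{Moulinos} showed that this dictionary holds over the sphere spectrum, for the flat affine line $\AAA^1=\Spec(\Sph[\N])$ and the flat multiplicative group $\GG_m=\Spec(\Sph[\Z])$. The purpose of this note is to give a simpler proof of his result.

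\begin{thm}[Moulinos]\label{main}
The symmetric monoidal stable $\infty$-categories $\QCoh(\AAA^1/\GG_m)$ and $\Rep(\Z)$ are equivalent.
\end{thm}

Here $\Rep(\Z)=\Fun((\Z,\leq)^{\op},\Sp)$ is the $\infty$-category of filtered spectra $\cdots\to X_k\to X_{k-1}\to\cdots$, with the Day convolution product.

The proof is as follows. Let $A$ be $\Sph[x^{\pm1}]$, filtered by $A_k=x^k\Sph[x]$, and let $A^\bullet=A^{\otimes(\bullet+1)}$ be its Amitsur complex in $\Rep(\Z)$. Then
\[
\Rep(\Z)\;\simeq\;\Tot\Mod_{A^\bullet}(\Rep(\Z))\;\simeq\;\Tot\Mod_{(A^\bullet)_0}\;\simeq\;\QCoh(\AAA^1/\GG_m).
\]
The first equivalence holds because the unit is a direct summand of $A$. The second holds because each $A^n$ contains an invertible monomial of weight one. The third is the definition of the right hand side, after a linear change of variables. The first two equivalences are given by extension of scalars, so they are symmetric monoidal from the start.

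The proof in \cite{Moulinos} has two stages. The first identifies $\QCoh(B\GG_m)$ with graded spectra, using the Barr--Beck--Lurie theorem and an adjointability criterion for limits of $\infty$-categories. The second writes both sides of Theorem \ref{main} as modules over a graded $E_\infty$-algebra, using the affine morphism $\AAA^1/\GG_m\to B\GG_m$ and a theorem of Lurie \cite{Rotation}, and then compares the two algebras. Bai and Hu \cite{BaiHu} extend the theorem to toric quotients. They construct the comparison functor from a set-valued model, and follow Moulinos to show that it is an equivalence. Sahai \cite{Sahai} adapts Moulinos' method to derived algebras and formal stacks. The argument below does not pass through $B\GG_m$, graded spectra or comodules. It uses no monadicity theorem and no base change theorem for stacks. The comparison of $E_\infty$-algebras is replaced by an isomorphism of ordinary cosimplicial monoids (Lemma \ref{coordinates}).

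The tools are not new, although we prove what we need of them. Proposition \ref{descent} is the easiest case of Mathew's descent theorem \cite[Proposition 3.22]{Mathew}, and retracts of split cosimplicial objects also appear in \cite[Section 4]{Moulinos}. Proposition \ref{periodic} is proved by the Morita argument of Schwede and Shipley \cite{SS}. Handling coherence with a set-valued model is an idea found in \cite{BaiHu}. The algebra $A$ plays the part of the regular representation in de-equivariantization (cf.\ \cite{Gaitsgory}), and presenting a stack by the Amitsur complex of a periodic algebra is familiar in chromatic homotopy theory (cf.\ \cite{Gregoric}). What we contribute is the observation that descent along $A$, carried out inside $\Rep(\Z)$, gives the whole theorem at once. We have not seen this argument in the literature.

\vskip\baselineskip
\noindent{\bf Conventions and Notation.}
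We write $\cS$ for the $\infty$-category of spaces, $\Sph[P]$ for $\Sigma^\infty_+P$, and $\map$ for mapping spectra. Besides the basic properties of Day convolution, recalled in Section \ref{filtered}, we use the following general facts.
\begin{enumerate}
\item[(a)] For $\cC\in\CAlg(\PrL)$ and $B\in\CAlg(\cC)$, the object $\Mod_B(\cC)\in\CAlg(\PrL)$ is functorial in the pair $(\cC,B)$, by extension of scalars \cite[Sections 4.5.3 and 4.8.5]{HA}.
\item[(b)] Limits in $\CAlg(\PrL)$ are computed on underlying $\infty$-categories, where they are given by coCartesian sections (\cite[Section 3.2.2]{HA}, \cite[5.5.3.13 and 3.3.3.2]{HTT}).
\item[(c)] For a cosimplicial object $Y^\bullet$, let $Y^{\bullet+1}$ be its composite with $[n]\mapsto[n]\star[0]$. The last vertex gives a split coaugmentation $Y^0\to Y^{\bullet+1}$. Thus $Y^0\simeq\Tot Y^{\bullet+1}$, and every functor preserves this limit \cite[Section 6.1.3]{HTT}.
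\item[(d)] An adjunction with invertible unit and conservative right adjoint is an equivalence, by the triangle identity. An exact functor of stable $\infty$-categories is conservative if it kills no nonzero object.
\end{enumerate}

\section{The stack $\AAA^1/\GG_m$}

We begin by writing the presentation of $\AAA^1/\GG_m$ in convenient coordinates. The action of $\GG_m$ on $\AAA^1$ and the group law of $\GG_m$ are both induced by the map of monoids $m\mapsto(m,m)$. The simplicial object $\AAA^1\times\GG_m^{\times\bullet}$ of the action is therefore $\Spec(\Sph[M^\bullet])$, for the cosimplicial commutative monoid
\[
M^n=\N\times\Z^n=\{(m_0,\dots,m_n)\in\Z^{n+1}: m_0\geq0\}.
\]
The coface $d^i\colon M^{n-1}\to M^n$ repeats $m_i$ if $i<n$, and appends a zero if $i=n$. The codegeneracy $s^i$ deletes $m_{i+1}$.

By definition, $\AAA^1/\GG_m$ is the realization of this simplicial object in fpqc sheaves on connective $E_\infty$-rings. As $\QCoh$ takes colimits of sheaves to limits \cite[Section 6.2]{SAG}, we have
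\begin{equation}\label{qcoh}
\QCoh(\AAA^1/\GG_m)\simeq\Tot\Mod_{\Sph[M^\bullet]}\qquad\text{in }\CAlg(\PrL).
\end{equation}
This is also the description adopted in \cite[Section 2]{Moulinos}.

Let $\Z^{\bullet+1}$ be the Amitsur complex of the abelian group $\Z$. Here $d^i$ inserts a zero in position $i$ of a tuple $(a_0,a_1,\dots)$, and $s^i$ replaces $a_i,a_{i+1}$ by their sum. These maps preserve the \emph{weight} $w(a)=\sum_j a_j$, so the tuples of weight $\geq0$ form a cosimplicial submonoid $(\Z^{\bullet+1})_{\geq0}$.

\begin{lem}\label{coordinates}
There is an isomorphism of cosimplicial commutative monoids $(\Z^{\bullet+1})_{\geq0}\cong M^\bullet$.
\end{lem}

\begin{proof}
Put $m_j=a_j+\dots+a_n$. This defines an automorphism of $\Z^{n+1}$, with $m_0=w(a)$. Inserting a zero in position $i$ repeats $m_i$, or appends a zero if the position is the last one. Replacing $a_i,a_{i+1}$ by their sum deletes $m_{i+1}$.
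\end{proof}

\section{Filtered spectra and weighted sets}\label{filtered}

In this section we construct the filtered algebras we need and compute their categories of modules.

For Day convolution, the Yoneda embedding $a\mapsto h_a$ and the suspension spectrum functor
\[
(\Z,\leq)\longrightarrow\Fun(\Z^{\op},\cS)\xrightarrow{\ \Sigma^\infty_+\ }\Rep(\Z)
\]
are symmetric monoidal, and the tensor products preserve colimits in each variable \cite[Section 4.8.1]{HA}. Put $\Sph(a)=\Sigma^\infty_+h_a$. This is $\Sph$ in weights $\leq a$ and zero in higher weights, and $\map(\Sph(a),X)\simeq X_a$. The unit is $\Sph(0)$. The symmetric monoidal functor $u\colon\Sp\to\Rep(\Z)$, $E\mapsto E\otimes\Sph(0)$, is left adjoint to $X\mapsto X_0$.

\begin{defn}
A \emph{weighted set} is a set $P$ with a function $w\colon P\to\Z$. We write $P_{\geq k}=\{p: w(p)\geq k\}$. Weighted sets form an ordinary category $\cW$, whose morphisms are the maps that do not decrease weight. It is symmetric monoidal under the product of sets, with $w(p,q)=w(p)+w(q)$.
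\end{defn}

\begin{const}
By the Yoneda lemma, $P\mapsto\coprod_{p\in P}h_{w(p)}$ identifies $\cW$ with a full subcategory of $\Fun(\Z^{\op},\cS)$. This subcategory contains the unit and is closed under Day convolution. The symmetric monoidal structure it inherits is the one just described, since $h_a\otimes h_b\simeq h_{a+b}$ and a morphism in $\cW$ is determined by its effect on the set of summands. Composing with $\Sigma^\infty_+$ gives a symmetric monoidal functor
\[
\Sph\{-\}\colon\cW\to\Rep(\Z),\qquad \Sph\{P\}=\bigoplus_{p\in P}\Sph(w(p)),\qquad \Sph\{P\}_k=\Sph[P_{\geq k}].
\]
On sets of weight zero it agrees with $u(\Sph[-])$ as a symmetric monoidal functor. Indeed, both are restricted from morphisms $\cS\to\Rep(\Z)$ in $\CAlg(\PrL)$, and $\cS$ is initial there.
\end{const}

By a \emph{weighted group} we mean an abelian group $P$ with a surjective homomorphism $w\colon P\to\Z$. Maps of weighted groups are homomorphisms that preserve $w$. A weighted group is a commutative algebra in $\cW$. If we give every element of the monoid $P_{\geq0}$ weight zero, the inclusion $P_{\geq0}\to P$ is a map of commutative algebras in $\cW$, natural in $P$. Applying $\Sph\{-\}$ gives a natural map of $E_\infty$-algebras $u(\Sph[P_{\geq0}])\to\Sph\{P\}$. By (a) we obtain a morphism in $\CAlg(\PrL)$, natural in $P$:
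\[
F_P\colon\Mod_{\Sph[P_{\geq0}]}\longrightarrow\Mod_{\Sph\{P\}}(\Rep(\Z)),\qquad E\mapsto\Sph\{P\}\otimes_{u(\Sph[P_{\geq0}])}u(E).
\]

\begin{prop}\label{periodic}
For every weighted group $P$, the functor $F_P$ is an equivalence.
\end{prop}

\begin{proof}
The right adjoint of $F_P$ is $L\mapsto L_0$, which preserves colimits. On the module $\Sph[P_{\geq0}]$, the unit of the adjunction is the identification $\Sph[P_{\geq0}]=\Sph\{P\}_0$. This module generates $\Mod_{\Sph[P_{\geq0}]}$ under colimits and desuspensions, so the unit is an equivalence.

Given $k\in\Z$, choose $p\in P$ of weight $k$. Translation by $p$ is an isomorphism $P\otimes\{p\}\to P$ of $P$-modules in $\cW$. Hence $\Sph\{P\}\otimes\Sph(k)\simeq\Sph\{P\}$ as $\Sph\{P\}$-modules, and for any module $L$ we have
\[
L_k\simeq\map_{\Sph\{P\}}(\Sph\{P\}\otimes\Sph(k),L)\simeq\map_{\Sph\{P\}}(\Sph\{P\},L)\simeq L_0.
\]
Thus $L_0\simeq0$ implies $L\simeq0$, and we conclude by (d).
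\end{proof}

\section{Descent along a split algebra}

Let $\cC\in\CAlg(\PrL)$ be stable and let $A\in\CAlg(\cC)$. The Amitsur complex $A^\bullet$, with $A^n=A^{\otimes(n+1)}$, is coaugmented by the unit $\one$. By (a) it gives a symmetric monoidal functor
\[
\Phi\colon\cC\longrightarrow\Tot\Mod_{A^\bullet}(\cC).
\]

\begin{prop}\label{descent}
If $\one\to A$ has a retraction in $\cC$, then $\Phi$ is an equivalence.
\end{prop}

\begin{proof}
By (b), the target of $\Phi$ is the full subcategory of $A^\bullet$-modules $\cF^\bullet$ in $\Fun(\Delta,\cC)$ for which all the maps $A^n\otimes_{A^m}\cF^m\to\cF^n$ are equivalences. We have $\Phi(X)=A^\bullet\otimes X$, so the right adjoint of $\Phi$ is $\cF^\bullet\mapsto\Tot\cF^\bullet$.

The unit $\eta_X\colon X\to\Tot(A^\bullet\otimes X)$ is a retract of $\eta_{A\otimes X}$, since $X$ is a retract of $A\otimes X$. The latter map is $A^0\otimes X\to\Tot(A^{\bullet+1}\otimes X)$, which is an equivalence by (c). So $\eta_X$ is an equivalence.

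Now let $\cF^\bullet$ lie in the target of $\Phi$. The natural inclusions $[n]\to[n]\star[0]\leftarrow[0]$ give maps $\cF^\bullet\to\cF^{\bullet+1}$ and $A\to A^{\bullet+1}$, and hence a map of cosimplicial objects
\[
\cF^\bullet\otimes A\longrightarrow\cF^{\bullet+1}.
\]
In degree $n$ it is the equivalence $\cF^n\otimes A\simeq\cF^n\otimes_{A^n}A^{n+1}\to\cF^{n+1}$. Therefore $\cF^\bullet$ is a retract of $\cF^{\bullet+1}$ in $\Fun(\Delta,\cC)$. The natural map $(\Tot Y^\bullet)\otimes A\to\Tot(Y^\bullet\otimes A)$ is an equivalence for $Y^\bullet=\cF^{\bullet+1}$ by (c), so it is also an equivalence for the retract $\cF^\bullet$. This gives
\[
(\Tot\cF^\bullet)\otimes A\simeq\Tot(\cF^\bullet\otimes A)\simeq\Tot\cF^{\bullet+1}\simeq\cF^0.
\]
If $\Tot\cF^\bullet\simeq0$, it follows that $\cF^0\simeq0$, and so $\cF^n\simeq A^n\otimes_{A^0}\cF^0\simeq0$ for all $n$. We conclude by (d).
\end{proof}

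\section{Proof of the main theorem}

It remains to apply the two propositions to the Laurent polynomial algebra.

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\Z$ as a weighted group with $w=\mathrm{id}$, and put
\[
A=\Sph\{\Z\}=\bigoplus_{a\in\Z}\Sph(a)\ \in\ \CAlg(\Rep(\Z)).
\]
Its unit is the inclusion of the summand $\Sph(0)$, so it has a retraction. The Amitsur complex of $\Z$ in $\cW$ is the cosimplicial weighted group $\Z^{\bullet+1}$. Since $\Sph\{-\}$ is symmetric monoidal, $A^\bullet\simeq\Sph\{\Z^{\bullet+1}\}$ as cosimplicial $E_\infty$-algebras. We obtain equivalences in $\CAlg(\PrL)$:
\begin{align*}
\Rep(\Z)&\simeq\Tot\Mod_{\Sph\{\Z^{\bullet+1}\}}(\Rep(\Z))&&\text{by Proposition \ref{descent},}\\
&\simeq\Tot\Mod_{\Sph[(\Z^{\bullet+1})_{\geq0}]}&&\text{by Proposition \ref{periodic} and the naturality of $F_P$,}\\
&\simeq\QCoh(\AAA^1/\GG_m)&&\text{by Lemma \ref{coordinates} and \eqref{qcoh}.}\qedhere
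\end{align*}
\end{proof}

\section{Remarks on Rees modules and $t$-structures}

We close with two by-products of the proof.

\begin{rem}
The equivalence is the Rees construction. Reading the proof in cosimplicial degree zero, the sheaf attached to a filtered spectrum $X$ pulls back along $\AAA^1\to\AAA^1/\GG_m$ to the $\Sph[\N]$-module
\[
(A\otimes X)_0\simeq\bigoplus_{a\in\Z}X_{-a},
\]
on which the generator $x$ of $\N$ acts by the structure maps $X_k\to X_{k-1}$. A sheaf is connective (resp.\ coconnective) exactly when this pullback is, and so exactly when every $X_k$ is. This recovers the $t$-exactness statement of \cite[Section 8]{Moulinos}.
\end{rem}

\begin{rem}
Let $Q$ be a submonoid of an abelian group $\Lambda$, and preorder $\Lambda$ by declaring $a\leq b$ when $b-a\in Q$. With $(\Lambda,Q)$ in place of $(\Z,\N)$, the same proof gives a symmetric monoidal equivalence
\[
\QCoh\big(\Spec(\Sph[Q])/\Spec(\Sph[\Lambda])\big)\simeq\Fun((\Lambda,\leq)^{\op},\Sp).
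\]
The pair $(\Z,0)$ gives the description of $\QCoh(B\GG_m)$ by graded spectra \cite[Theorem 4.1]{Moulinos}. The lattice points of a cone give the affine toric case of \cite{BaiHu}. One may also replace $\Sph$ and $\Sp$ throughout by a connective $E_\infty$-ring $R$ and $\Mod_R$.
\end{rem}

\end{document}
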